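\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand\abs[1]{\lvert #1\rvert}
\DeclareMathOperator{\mad}{mad}

\begin{document}
\title{$(1,5)$-coloring of graphs with girth at least $5$\\ on a surface of Euler genus at most $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(d_1,d_2)$-coloring of a graph splits its vertices into two parts that induce subgraphs of maximum degree at most $d_1$ and $d_2$, respectively.
Choi, Choi, Jeong, and Suh showed that planar and projective planar graphs with girth at least $5$ are $(1,10)$-colorable, and Li, Liu, and Lv lowered $10$ to $9$ in the planar case.
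We prove that every graph with girth at least $5$ that embeds in the plane, the projective plane, the torus, or the Klein bottle is $(1,5)$-colorable.
This is within one of optimal, as some planar graphs with girth $5$ are not $(1,3)$-colorable.
The same argument shows that every graph with maximum average degree at most $10/3$ is $(2,3)$-colorable, and here neither $2$ nor $3$ can be lowered.
For planar graphs with girth at least $5$, the only pairs that remain undecided are $(1,4)$ and $(2,2)$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges.
We write $N(v)$ for the neighborhood of a vertex $v$, and $G[X]$ for the subgraph of $G$ induced by a vertex set $X$.
The {\it maximum average degree} $\mad(G)$ is the largest value of $2\abs{E(H)}/\abs{V(H)}$ over the nonempty subgraphs $H$ of $G$.

A {\it $(d_1,\ldots,d_r)$-coloring} of $G$ is a partition of $V(G)$ into possibly empty sets $V_1,\ldots,V_r$ such that each vertex of $V_i$ has at most $d_i$ neighbors in $V_i$.
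Such colorings are called {\it improper} or {\it defective}.
Three parts suffice for planar graphs, which are $(2,2,2)$-colorable by a theorem of Cowen, Cowen, and Woodall~\cite{CoCoWo}.
With two parts a girth condition is needed, and girth $4$ is not enough for any pair $(d_1,d_2)$; see Montassier and Ochem~\cite{MoOc}.
Girth $5$ is therefore the first case of the following problem in which the answer can be finite.

\begin{problem}\label{problem-d2}
For given $g$ and $d_1$, find the least integer $d_2=d_2(g;d_1)$ for which all planar graphs with girth at least $g$ are $(d_1,d_2)$-colorable.
\end{problem}

Two constructions supply the known lower bounds for $g=5$.
For every $k$, Borodin, Ivanova, Montassier, Ochem, and Raspaud~\cite{BoIvMoOcRa} found a planar graph with girth $6$ that is not $(0,k)$-colorable.
Montassier and Ochem~\cite{MoOc} found a planar graph with girth $5$ that is not $(1,3)$-colorable.

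Regarding upper bounds with $d_1=1$, Choi, Choi, Jeong, and Suh~\cite{ChChJeSu} were the first to show that $d_2(5;1)$ is finite.
Their main theorem says that projective planar graphs with girth at least $5$ are $(1,10)$-colorable.
They also gave a bound that is linear in the Euler genus, and its value for the torus and the Klein bottle is $11$.
To our knowledge, the best bound for the plane before this paper was $d_2(5;1)\leq 9$, due to Li, Liu, and Lv~\cite{LiLiLv}.

Regarding larger $d_1$, planar graphs with girth at least $5$ were shown to be $(4,4)$-colorable by \v Skrekovski~\cite{Sk} (see also Havet and Sereni~\cite{HaSe}), $(2,6)$-colorable by Borodin and Kostochka~\cite{BoKo}, $(3,5)$-colorable by Choi and Raspaud~\cite{ChRa}, and $(3,4)$-colorable by Choi, Yu, and Zhang~\cite{ChYuZh}.
Table~\ref{table} compares these results with ours.

\begin{table}[h]
\begin{center}
\begin{tabular}{l||c|c|c|c|c}
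$d_1$ & $1$ & $2$ & $3$ & $4$ & $5$ \\
\hline
lower bound & $4$~\cite{MoOc} & $2$~\cite{MoOc} & $2$~\cite{MoOc} & $1$~\cite{BoIvMoOcRa} & $1$~\cite{BoIvMoOcRa} \\
earlier upper bound & $9$~\cite{LiLiLv} & $6$~\cite{BoKo} & $4$~\cite{ChYuZh} & $3$~\cite{ChYuZh} & $3$~\cite{ChYuZh} \\
upper bound proved here & $5$ & $3$ & $2$ & $2$ & $1$
\end{tabular}
\caption{Bounds on $d_2(5;d_1)$}
\label{table}
\end{center}
\end{table}

The next two questions were raised by Choi and Raspaud~\cite{ChRa}; they are recalled in~\cite{Ya} and~\cite{ChYuZh}, respectively.

\begin{question}[\cite{ChRa}]\label{question}
Is $d_2(5;1)\leq 7$? What is the value of $d_2(5;3)$?
\end{question}

We settle both: $d_2(5;1)\leq 5$ and $d_2(5;3)=2$.
Our results are as follows.

\begin{theorem}\label{thm-main}
Every graph with girth at least $5$ that embeds in a surface of Euler genus at most $2$ is $(1,5)$-colorable.
\end{theorem}

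\begin{theorem}\label{thm-mad}
Every graph $G$ with $\mad(G)\leq 10/3$ has a $(2,3)$-coloring in which each component of the first part is a path on at most three vertices.
On the other hand, some graph with maximum average degree less than $10/3$ is not $(2,2)$-colorable, and for each $k$ some such graph is not $(1,k)$-colorable.
\end{theorem}

\begin{corollary}\label{cor-planar}
Let $d_1\leq d_2$ and $(d_1,d_2)\notin\{(1,4),(2,2)\}$.
Then all planar graphs with girth at least $5$ are $(d_1,d_2)$-colorable if and only if either $d_1=1$ and $d_2\geq 5$, or $d_1\geq 2$ and $d_2\geq 3$.
In particular,
\begin{itemize}
\item $d_2(5;1)\in\{4,5\}$,
\item $d_2(5;3)=2$,
\item $d_2(5;d_1)=1$ for all $d_1\geq 5$.
\end{itemize}
\end{corollary}

We were not able to decide the pairs $(1,4)$ and $(2,2)$, both of which were asked about in~\cite{MoOc}.
Thus Theorem~\ref{thm-main} may still exceed the optimal bound by one.
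We do not treat Euler genus greater than $2$; by a construction of Choi and Esperet~\cite{ChEs}, no single bound works for all surfaces.

The proof uses neither discharging nor a minimum counterexample.
In Section~\ref{section-lemmas}, we divide three units between the two ends of each edge so that no vertex gets more than five, and we study an extremal way of doing so.
Such a division is an orientation with bounded outdegree of the graph with tripled edges, and its existence goes back to Hakimi~\cite{Ha}.
For plane graphs with girth $5$ whose faces all have length $5$, these are essentially the $5/3$-orientations of Bernardi and Fusy~\cite{BeFu}.
In Section~\ref{section-procedure}, we use the division to color the graph.
The basic move there is the one of Lov\'asz~\cite{Lo}, which recolors a vertex that has too many neighbors of its own color, except that we recolor a whole tree along with the vertex.
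The theorems are deduced in Section~\ref{section-proof}.

We use Euler's formula only in the following standard form.
If a graph $H$ has no cycle of length less than $g$, where $g\geq 3$, and $H$ embeds in a surface of Euler genus at most $2$, then
\begin{equation}\label{euler}
\abs{E(H)}\leq \frac{g}{g-2}\abs{V(H)}.
\end{equation}
Taking $g=5$ shows that every graph in Theorem~\ref{thm-main} has maximum average degree at most $10/3$.
Throughout Sections~\ref{section-lemmas} and~\ref{section-procedure}, $G$ is an arbitrary graph with $\mad(G)\leq 10/3$.
Girth and embeddings play a role only in Lemma~\ref{selection}.

\section{Structural Lemmas of $G$}\label{section-lemmas}

A {\it weighting} of $G$ assigns a number $w(u,v)\in\{0,1,2,3\}$ to each ordered pair $(u,v)$ of adjacent vertices so that
$$w(u,v)+w(v,u)=3 \ \text{ for each edge } uv, \qquad \sum_{v\in N(u)}w(u,v)\leq 5 \ \text{ for each vertex } u.$$

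\begin{lemma}\label{weighting}
The graph $G$ has a weighting.
\end{lemma}
\begin{proof}
Take three copies of each edge and five copies of each vertex, and join each copy of an edge to all copies of its two ends.
Consider a nonempty set of edge copies, and let $H$ be the subgraph of $G$ formed by the corresponding edges and their ends.
The set has at most $3\abs{E(H)}$ elements and exactly $5\abs{V(H)}$ neighbors, and $3\abs{E(H)}\leq 5\abs{V(H)}$.
By Hall's theorem, some matching covers all edge copies.
Let $w(u,v)$ be the number of copies of $uv$ that are matched to copies of $u$.
\end{proof}

An edge $uv$ is {\it split} if $\{w(u,v),w(v,u)\}=\{1,2\}$.
From now on, fix a weighting $w$ with the maximum number of split edges.

The two ends of a split edge are {\it mates}.
If $w(u,v)=3$, then $v$ is the {\it parent} of $u$, and $u$ is a {\it child} of $v$.
A vertex has at most one parent since $3+3>5$, and a vertex with no parent is a {\it root}.
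Each neighbor of a vertex is its parent, one of its children, or one of its mates, and these cases exclude each other.

A walk $x_0x_1\ldots x_t$ is {\it forward} if $w(x_{i-1},x_i)\geq 1$ for all $i\in\{1,\ldots,t\}$.
Its {\it gain} is
$$\sum_{i=1}^t\big(w(x_{i-1},x_i)-2\big),$$
which is the number of its steps of weight $3$ minus the number of its steps of weight $1$.

\begin{lemma}\label{cycle}
No forward cycle of $G$ has positive gain.
\end{lemma}
\begin{proof}
For each step $(x,y)$ of a forward cycle, decrease $w(x,y)$ by $1$ and increase $w(y,x)$ by $1$.
The sum at each vertex is unchanged, so the result is a weighting.
The edges traversed with weight $3$ become split, those traversed with weight $2$ stay split, and those traversed with weight $1$ cease to be split.
Hence the number of split edges changes by the gain of the cycle, which cannot be positive by the choice of $w$.
\end{proof}

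\begin{lemma}\label{forest}
Starting at any vertex and repeatedly moving to the parent, we reach a root without visiting a vertex twice.
\end{lemma}
\begin{proof}
Two vertices cannot be parents of each other.
Thus a first repetition would give a cycle all of whose steps have weight $3$, contrary to Lemma~\ref{cycle}.
\end{proof}

\begin{lemma}\label{mates}
Every root has at most five mates, and every non-root has at most two.
Moreover, the following hold.
\begin{enumerate}[$(i)$]
\item If $v$ has five mates and $u$ is one of them, then $u$ has at most four mates. If in addition $u$ is a non-root, then $v$ is its only mate.
\item A vertex with four mates has at most one mate that has five mates.
\item If a non-root $v$ has two mates and $u$ is one of them, then either $u$ is a root or $v$ is the only mate of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each mate of a vertex $u$ contributes at least $1$ to the sum of the weights at $u$, and a parent contributes $3$.
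This gives the first sentence.

If $v$ has five mates, or if $v$ is a non-root with two mates, then $w(v,u)=1$ for each mate $u$ of $v$, and so $w(u,v)=2$.
Such a vertex $u$ has at most three other mates, and it has none if it has a parent.
This proves $(i)$ and $(iii)$.
If a vertex with four mates had two mates with five mates each, then its weights would sum to at least $2+2+1+1>5$.
This proves $(ii)$.
\end{proof}

A {\it triple} is a path on three vertices whose vertices are non-roots and whose two edges are split.

\begin{lemma}\label{triples}
If a vertex lies in a triple, then so do all of its mates, and they lie in the same triple.
Consequently, the triples are pairwise disjoint, and a connected subgraph of $G$ that consists of non-roots and split edges either has at most two vertices or is a triple.
\end{lemma}
\begin{proof}
Let $pqr$ be a triple.
By Lemma~\ref{mates}, the mates of $q$ are exactly $p$ and $r$, and $q$ is the only mate of each of $p$ and $r$.
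The rest follows since a connected graph with at least three vertices contains a path on three vertices.
\end{proof}

The triples are what separates a $(2,k)$-coloring from a $(1,k)$-coloring.
The next lemma picks one vertex from each of them so that the parents of the picked vertices are well spread out.

\begin{lemma}\label{selection}
Suppose that $G$ has girth at least $5$ and embeds in a surface of Euler genus at most $2$.
Then there is a set $S$, consisting of exactly one vertex from each triple, such that each root has at most two children in $S$ and each non-root has at most three children in $S$.
\end{lemma}
\begin{proof}
The {\it parents of a triple} are the parents of its three vertices.
They lie outside the triple, since its two edges are split and $G$ has no triangle.
They are pairwise distinct, since $G$ has no cycle of length $3$ or $4$.

Give two slots to each root and three slots to each non-root.
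It suffices to assign distinct slots to the triples so that each triple gets a slot of one of its parents.
Indeed, when a triple gets a slot of $y$, we put the child of $y$ in that triple into $S$.

We verify Hall's condition.
Let $\mathcal T$ be a set of triples, let $Y$ be the set of all their parents, and let $Y'$ be the set of non-roots in $Y$.
The number of slots available to $\mathcal T$ is $2\abs{Y}+\abs{Y'}$.
Let $\mathcal T_1$ be the set of triples in $\mathcal T$ that contain a vertex of $Y$, and let $\mathcal T_0=\mathcal T\setminus\mathcal T_1$.
Since the triples are pairwise disjoint and consist of non-roots, $\abs{\mathcal T_1}\leq\abs{Y'}$.

Let $J$ be the bipartite graph with parts $\mathcal T_0$ and $Y$ in which each triple is joined to its three parents.
It is a simple graph with $3\abs{\mathcal T_0}$ edges.
The triples in $\mathcal T_0$ are disjoint from each other and from $Y$, so $J$ is obtained from a subgraph of $G$ by contracting each of them to a vertex.
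Hence $J$ embeds in the same surface as $G$, and \eqref{euler} with $g=4$ gives
$$3\abs{\mathcal T_0}\leq 2\big(\abs{\mathcal T_0}+\abs{Y}\big).$$
Thus $\abs{\mathcal T_0}\leq 2\abs{Y}$, and therefore $\abs{\mathcal T}\leq 2\abs{Y}+\abs{Y'}$.
Hall's theorem now gives the desired assignment.
\end{proof}

\section{Coloring Procedure}\label{section-procedure}

In this section, $S$ is any set of vertices that contains at most one vertex from each triple and no vertex outside the triples.
We will color $V(G)$ with two colors $A$ and $B$, where $A$ is the color with the smaller defect.

A {\it head} is a vertex that is a root or belongs to $S$.
For a vertex $v$, let $h(v)$ be the first head that we meet when we start at $v$ and repeatedly move to the parent; it exists by Lemma~\ref{forest}.
Let $\ell(v)$ be the number of moves made, so that $\ell(v)=0$ exactly when $v$ is a head.
The {\it block} of a head $x$ is the set of vertices $v$ with $h(v)=x$.
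The blocks partition $V(G)$, and a vertex that is not a head lies in the same block as its parent.

The {\it rivals} of a head are its mates, together with its parent if it has one.
By Lemma~\ref{mates}, a root has at most five rivals and a vertex of $S$ has at most three.

Define a digraph $D$, with loops and parallel arcs allowed, whose vertices are the heads.
For each head $x$ and each rival $u$ of $x$ such that $x$ and $u$ are not both roots, $D$ has an arc from $x$ to $h(u)$.
We denote this arc by $[x,u]$.
A loop counts as a directed cycle.

\begin{lemma}\label{dependency}
If the arc $[x,u]$ lies on a directed cycle of $D$, then $\ell(u)=1$.
\end{lemma}
\begin{proof}
For any arc $[x,u]$ of $D$, let $P(x,u)$ be the walk in $G$ that goes from $x$ to $u$ and then follows parents up to $h(u)$.
This walk is forward, and its gain is $w(x,u)-2+\ell(u)$.

If $u$ is the parent of $x$, then the gain is $1+\ell(u)>0$.
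Suppose instead that $u$ is a mate of $x$.
We show that $u$ is not a head.
If $x$ is a root, then $u$ is a non-root by the definition of $D$, and $u$ lies in no triple by Lemma~\ref{triples}, so $u\notin S$.
If $x\in S$, then $u$ lies in the triple of $x$ by Lemma~\ref{triples}, so again $u$ is a non-root and $u\notin S$.
Hence $\ell(u)\geq 1$, and the gain is at least $\ell(u)-1\geq 0$.

In both cases $P(x,u)$ has a step of weight $3$, its gain is nonnegative, and its gain can be zero only if $\ell(u)=1$.

Now let $[x_1,u_1],\ldots,[x_t,u_t]$ be the arcs of a directed cycle of $D$.
Thus $x_1,\ldots,x_t$ are distinct and $h(u_i)=x_{i+1}$, with indices taken modulo $t$.
Concatenate the walks $P(x_i,u_i)$ to obtain a closed forward walk $C$.
The vertices of $P(x_i,u_i)$ after the first are distinct and lie in the block of $x_{i+1}$.
Since different blocks are disjoint, $C$ repeats no vertex apart from returning to its start.
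Also, $C$ does not consist of one edge traversed in both directions, because it has a step of weight $3$, whose reverse has weight $0$.
Hence $C$ is a forward cycle of $G$.
By Lemma~\ref{cycle} its gain is not positive, so every $P(x_i,u_i)$ has gain zero.
Therefore $\ell(u_i)=1$ for all $i$.
\end{proof}

\subsection{Coloring Rules}\label{rules}

List the strongly connected components of $D$ as $D_1,\ldots,D_m$ so that $j\leq i$ whenever an arc goes from $D_i$ to $D_j$.
Given a coloring of $V(G)$ with $A$ and $B$, a head $x$ is {\it crowded} if $x$ has color $B$ and
\begin{itemize}
\item $x$ is a root with at least four rivals of color $B$, or
\item $x$ is a vertex of $S$ with three rivals of color $B$.
\end{itemize}
To {\it switch} a head is to change the color of every vertex in its block.

The procedure has two rules.

\begin{enumerate}[(R1)]
\item At the start, each vertex $v$ gets color $B$ if $\ell(v)$ is even and color $A$ if $\ell(v)$ is odd.
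\item Phases $1,\ldots,m$ are carried out in this order. In phase $i$, as long as $D_i$ contains a crowded head, we choose one and switch it.
\end{enumerate}

The following facts are immediate from the rules.

\begin{enumerate}[(F1)]
\item All heads start with color $B$, and a head changes color only from $B$ to $A$. In particular, each head is switched at most once, so the procedure stops.
\item At all times, a vertex that is not a head and its parent have different colors.
\end{enumerate}

\subsection{Claims}\label{claims}

We first control how the colors of rivals change over time.
We then bound the degrees in color $B$, and finally we describe the components in color $A$.

\begin{claim}\label{monotone}
Let $x$ be a head in $D_i$, and let $u$ be a rival of $x$.
\begin{enumerate}[$(i)$]
\item After the end of phase $i$, the vertex $u$ never changes from $A$ to $B$.
\item If $x$ and $u$ are not both roots, then from the start of phase $i$ onward, $u$ never changes from $B$ to $A$.
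\end{enumerate}
\end{claim}
\begin{proof}
If $x$ and $u$ are both roots, then $u$ is a head and $(i)$ follows from (F1).
Otherwise $[x,u]$ is an arc of $D$, so $h(u)$ lies in $D_j$ for some $j\leq i$.
The color of $u$ can change only during phase $j$.
This proves $(i)$, and it proves $(ii)$ when $j<i$.

If $j=i$, then $[x,u]$ lies on a directed cycle of $D$, so $\ell(u)=1$ by Lemma~\ref{dependency}.
Thus $u$ starts with color $A$.
Since $h(u)$ is switched at most once, $u$ can change only from $A$ to $B$.
\end{proof}

In the remaining claims, $A$ and $B$ also denote the two color classes at the end of the procedure.

\begin{claim}\label{degree-B}
Let $v\in B$.
Not counting its children in $S$, the vertex $v$ has at most three neighbors in $B$ if it is a root, and at most two otherwise.
\end{claim}
\begin{proof}
A child of $v$ that is not in $S$ is not a head, so it lies in $A$ by (F2).
It remains to count the mates and the parent of $v$.

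If $v$ is not a head, then its parent lies in $A$ by (F2), and $v$ has at most two mates by Lemma~\ref{mates}.

Suppose that $v$ is a head, say in $D_i$.
At the end of phase $i$ it had color $B$ by (F1), and it was not crowded.
So at that time it had at most three rivals of color $B$ if it is a root, and at most two if it is in $S$.
By Claim~\ref{monotone}~$(i)$, the number of such rivals does not increase afterwards.
\end{proof}

\begin{claim}\label{edges-A}
Each edge of $G[A]$ is split and has no end in $S$.
\end{claim}
\begin{proof}
Let $x\in S\cap A$.
Just before $x$ was switched, it had three rivals of color $B$, and these are all of its rivals.
Since $x$ is not a root, they keep color $B$ by Claim~\ref{monotone}~$(ii)$.
Thus the parent and the mates of $x$ lie in $B$.

Together with (F2), this shows that every non-root in $A$ has its parent in $B$.
Hence every edge of $G[A]$ is split.
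No such edge has an end in $S$, because the vertices of $S\cap A$ have no mates in $A$.
\end{proof}

\begin{claim}\label{components-A}
Each component of $G[A]$ either has at most two vertices or is a triple that is disjoint from $S$.
\end{claim}
\begin{proof}
Let $K$ be a component of $G[A]$ with at least two vertices.
By Claim~\ref{edges-A}, all edges of $K$ are split and $K$ has no vertex in $S$.
If $K$ contains no root, then we are done by Lemma~\ref{triples}.
Assume that $K$ contains a root.

Every root $x$ in $K$ was switched, and just before that it had at least four mates of color $B$.
Claim~\ref{monotone}~$(ii)$ gives the following.
\begin{itemize}
\item[$(*)$] If a mate of $x$ had color $B$ just before $x$ was switched and lies in $A$ at the end, then it is a root of $K$ that was switched after $x$.
\end{itemize}

Let $v$ be the root of $K$ that was switched last.
By $(*)$, at least four mates of $v$ lie in $B$.
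Since $v$ has a neighbor in $K$, it has exactly five mates, and exactly one of them, say $u$, lies in $K$.
We show that $v$ is the only neighbor of $u$ in $K$, which implies $V(K)=\{u,v\}$.

If $u$ is a non-root, then $v$ is its only mate by Lemma~\ref{mates}~$(i)$, and we are done.

Suppose that $u$ is a root.
By Lemma~\ref{mates}~$(i)$ it has at most four mates.
Since $u$ was switched, it has exactly four, and all of them had color $B$ just before its switch.
Let $y$ be any neighbor of $u$ in $K$.
By $(*)$, $y$ is a root that was switched after $u$.
Just before its own switch, $y$ had four mates of color $B$, while its mate $u$ had color $A$.
Hence $y$ has five mates.
By Lemma~\ref{mates}~$(ii)$, only one mate of $u$ has five mates, so $y=v$.
\end{proof}

\section{Proofs of Theorems}\label{section-proof}

Both theorems follow from the procedure in Section~\ref{section-procedure}, with different choices of $S$.

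\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G$ have girth at least $5$ and embed in a surface of Euler genus at most $2$.
Applying \eqref{euler} with $g=5$ to the subgraphs of $G$ gives $\mad(G)\leq 10/3$.
Run the procedure with the set $S$ from Lemma~\ref{selection}.

Every triple meets $S$, so by Claim~\ref{components-A} each component of $G[A]$ has at most two vertices.
By Claim~\ref{degree-B} and Lemma~\ref{selection}, a root in $B$ has at most $3+2$ neighbors in $B$, and a non-root in $B$ has at most $2+3$ neighbors in $B$.
Therefore $(A,B)$ is a $(1,5)$-coloring of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mad}]
Let $\mad(G)\leq 10/3$, and run the procedure with $S=\emptyset$.
By Claim~\ref{components-A}, each component of $G[A]$ is a path on at most three vertices.
By Claim~\ref{degree-B}, $G[B]$ has maximum degree at most $3$.
This proves the first statement.

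For the second statement we use the flags of Borodin and Kostochka~\cite{BoKo}.
To {\it attach a $t$-flag} at a vertex $v$ is to add a new star $K_{1,t}$ and join all of its vertices to $v$.

Let $F$ be a single vertex $v$ with three $3$-flags attached.
In a $(2,2)$-coloring, none of the three stars is monochromatic.
Hence $v$ has three neighbors of its own color, which is impossible.

Let $F_k$ be a path on three vertices with $k+1$ different $2$-flags attached at each of them.
In a $(1,k)$-coloring, every star contains a vertex of the second part.
Hence each vertex of the path has $k+1$ neighbors in the second part, so it lies in the first part.
This is impossible for the middle vertex of the path, which would have two neighbors in the first part.

It remains to show that $3\abs{E(H)}-5\abs{V(H)}<0$ for each nonempty subgraph $H$ of $F$ or $F_k$.
This is clear if $H$ lies within the stars, since then $H$ is a forest.
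Otherwise, the vertices outside the stars and the edges between them form a nonempty forest in $H$, which contributes at most $-5$.
Suppose that $H$ contains $i$ leaves of the star of a $t$-flag, where $t\in\{2,3\}$.
The vertices of that star in $H$, together with their incident edges, contribute at most $3(2i+1)-5(i+1)=i-2$ if the center is in $H$, and at most $3i-5i\leq 0$ if it is not.
In either case they contribute at most $t-2$.
The total is therefore at most $-5+3$ for $F$ and at most $-5$ for $F_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-planar}]
Planar graphs with girth at least $5$ are $(1,5)$-colorable by Theorem~\ref{thm-main}, and they are $(2,3)$-colorable by \eqref{euler} and Theorem~\ref{thm-mad}.
This covers all pairs with $d_1=1$ and $d_2\geq 5$, and all pairs with $d_1\geq 2$ and $d_2\geq 3$.
Apart from $(1,4)$ and $(2,2)$, every other pair with $d_1\leq d_2$ has $d_1=0$, or has $d_1=1$ and $d_2\leq 3$.
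The former pairs fail by the construction in~\cite{BoIvMoOcRa}, and the latter fail by the construction in~\cite{MoOc}.
The three listed statements follow, since a graph is $(d_1,d_2)$-colorable exactly when it is $(d_2,d_1)$-colorable.
\end{proof}

\end{document}
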